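\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Semicontinuity beyond strong pseudoconvexity]{Semicontinuity of automorphism groups beyond strong pseudoconvexity: domains of finite type and a real-analytic counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the semicontinuity of automorphism groups at every bounded domain of finite type in $\CC^n$ with compact automorphism group. Pseudoconvexity is not assumed, so real-analytic boundaries are included. We also show that the CR version of the semicontinuity theorem fails, even for a real-analytic family, if the limit structure is allowed to degenerate along one compact complex curve.
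\end{abstract}

\maketitle

\section{Introduction}

A small perturbation of a geometric structure can destroy symmetries, and one expects that it cannot create any. Ebin \cite{Eb} proved this semicontinuity property for Riemannian metrics on a compact manifold. In complex analysis the basic result is the following.

\begin{thm}[\cite{GK}]\label{t;GK}
If bounded domains $\Om_j\subset\CC^n$ converge in $C^\infty$-sense to a strongly pseudoconvex domain $\Om_0$, then $\Aut(\Om_j)$ is isomorphic to a Lie subgroup of $\Aut(\Om_0)$ for all large $j$.
\end{thm}

Joo used the CR Yamabe equation to obtain an intrinsic version.

\begin{thm}[\cite{Jo}]\label{t;Joo}
If CR structures $J_k$ on a compact manifold $M$ converge in $C^\infty$-sense to a strongly pseudoconvex structure $J_0$, and $\Aut_{CR}(M,J_0)$ is compact, then $\Aut_{CR}(M,J_k)$ is conjugate to a subgroup of $\Aut_{CR}(M,J_0)$ for all large $k$.
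\end{thm}

It is natural to ask how much of this survives when the Levi form degenerates. Greene and Kim \cite{GKi} proved semicontinuity, for a compact limit group, in the class of convex $C^1$ domains and in the class of pseudoconvex domains of finite type in $\CC^2$. They point out that their restriction on the dimension comes from the convergence problem for the scaling method. Counterexamples are known for rough perturbations, namely in the Hausdorff topology \cite{FM} and for Lipschitz boundaries \cite{Kr}.

We answer the question in two directions. The first theorem removes both the restriction on the dimension and the pseudoconvexity from the finite type theorem of Greene and Kim.

\begin{thm}\label{t;main}
Let $\Om_j$ and $\Om_0$ be bounded domains in $\CC^n$, $n\geq2$, and let $\Aut(\Om_0)$ be compact. Assume one of the following.
\begin{itemize}
\item[(a)] $\partial\Om_0$ is smooth and of finite D'Angelo type, and $\Om_j\to\Om_0$ in $C^\infty$-sense.
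\item[(b)] $\partial\Om_0$ is of class $C^1$ and contains no nonconstant holomorphic disc, $\Aut(\Om_0)$ is finite, and $\Om_j\to\Om_0$ in $C^1$-sense.
\end{itemize}
Then for all large $j$ the group $\Aut(\Om_j)$ is compact and isomorphic to a Lie subgroup of $\Aut(\Om_0)$.
\end{thm}

None of the domains has to be pseudoconvex. Every bounded domain with real-analytic boundary is of finite type \cite{DF, DA2}, so (a) applies to all such domains with compact automorphism group. The proof also shows that biholomorphic equivalence passes to limits under the same hypotheses (Proposition \ref{p;compact}).

The second theorem shows that Theorem \ref{t;Joo} does not extend to pseudoconvex limits, not even in the real-analytic category.

\begin{thm}\label{t;ex}
There is a real-analytic family of CR structures $J_t$, $0\leq t<t_0$, on the $3$-torus $M$ with the following properties.
\begin{itemize}
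\item[(i)] $J_t$ is strongly pseudoconvex for $t>0$. The structure $J_0$ is pseudoconvex, and it is strongly pseudoconvex outside one elliptic curve.
\item[(ii)] $\Aut_{CR}(M,J_t)$ contains an involution for every $t>0$, but $\Aut_{CR}(M,J_0)$ is trivial.
\end{itemize}
There is also a real-analytic family of Stein domains $D_t$ in a projective surface, with real-analytic boundaries as in {\em (i)}, such that $\Aut(D_0)$ is compact and $\Aut(D_t)$ is not isomorphic to a subgroup of $\Aut(D_0)$ for any $t>0$.
\end{thm}

Two limitations should be stated. As in \cite{GKi}, Theorem \ref{t;main} gives an embedding of groups, not a conjugation by a diffeomorphism of the whole domain. We also do not decide whether semicontinuity holds at every smoothly bounded domain of infinite type in $\CC^n$.

The proof of Theorem \ref{t;main} avoids scaling in the complex tangential directions. If automorphisms degenerate, we pull back only the normal vector field, and we obtain a complete holomorphic vector field on $\Om_0$. The idea of pulling back translations goes back to Bedford and Pinchuk \cite{BP}. The difficulty is that the flow of this field may lie in a compact group. We exclude this by following the translations for a very long time, and comparing the resulting rotation of the Jacobian with its size. Section 2 collects the tools, Section 3 proves Theorem \ref{t;main}, and Section 4 proves Theorem \ref{t;ex}.

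\section{Limits of mappings, finite type and torus actions}

\subsection{Convergence of domains}
We say that $\Om_j\to\Om$ in $C^l$-sense if $\Om_j=\psi_j(\Om)$, where the $\psi_j$ are $C^l$ diffeomorphisms defined on a fixed neighborhood of $\overline\Om$ and $\psi_j\to Id$ in $C^l$. If $r$ is a defining function of $\Om$, then the defining functions $r_j=r\circ\psi_j^{-1}$ of $\Om_j$ converge to $r$ in $C^l$ near $\overline\Om$. Every compact subset of $\Om$ lies in $\Om_j$ for large $j$. Convergence of holomorphic mappings will always mean uniform convergence on compact subsets of $\Om$.

We need the following form of a theorem of H.~Cartan.

\begin{lem}\label{l;cartan}
Let $\Om_j\to\Om$ and $\Om_j'\to\Om'$ in $C^1$-sense. Let $h_j:U_j\to U_j'$ be biholomorphisms between open sets $U_j\subset\Om_j$ and $U_j'\subset\Om_j'$ which eventually contain every compact subset of $\Om$ and of $\Om'$, respectively. If $h_j\to h$, then either $h(\Om)\subset\partial\Om'$ or $h$ is a biholomorphism of $\Om$ onto $\Om'$.
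\end{lem}

\begin{proof}
Suppose $h(a)\in\Om'$, and pass to a subsequence with $h_j^{-1}\to k$. Then $k\circ h=Id$ near $a$. By Hurwitz's theorem the Jacobians of $h$ and $k$ have no zeros, so both maps are open. A $C^1$ domain is the interior of its closure, so $h(\Om)\subset\Om'$ and $k(\Om')\subset\Om$. Passing to the limit, we see that $h$ and $k$ are inverse to each other.
\end{proof}

\subsection{Discs near a hypersurface of finite type}
The {\em type} of a smooth hypersurface $\{r=0\}$ at $q$ is the supremum of $\ord(r\circ\gamma)/\ord(\gamma-q)$ over nonconstant holomorphic germs $\gamma:(\CC,0)\to(\CC^n,q)$. In this subsection the type at $q$ is $\Delta<\infty$, $N\geq\Delta^n$ is an integer, and $r_j\to r$ in $C^\infty$-sense near $q$.

The next lemma is a case of D'Angelo's stability theorem \cite{DA1, DA2}. We recall his argument to make clear that it does not use pseudoconvexity. It relies on the following inequality from \cite[\S2]{DA1}. For a proper ideal $I$ in the local ring $(\mathcal O,\mathfrak m)$ of $\CC^n$ at $0$,
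\begin{equation}\label{e;DA}
\dim\mathcal O/I\leq\Big(\sup_\gamma\,\inf_{g\in I}\frac{\ord(g\circ\gamma)}{\ord\,\gamma}\Big)^n.
\end{equation}

\begin{lem}\label{l;DA}
If $q_j\to q$, then for large $j$ there is no holomorphic germ $\gamma_j$ with $\gamma_j(0)=q_j$, $\gamma_j'(0)\neq0$ and $r_j\circ\gamma_j=O(|\zeta|^{2N+1})$.
\end{lem}

\begin{proof}
Suppose such germs exist along a subsequence. After translations, $q_j=q=0$. Write the Taylor polynomial of $r_j$ of order $2N$ as $\RE h_j+|F_j|^2-|G_j|^2$, where $h_j,F_j,G_j$ are holomorphic polynomial maps which vanish at $0$ and depend continuously on that polynomial. They converge to the corresponding maps $h,F,G$ for $r$.

Comparing coefficients shows that $\ord(h_j\circ\gamma_j)>2N$, and that the first $N$ Taylor coefficients of $F_j\circ\gamma_j$ and of $G_j\circ\gamma_j$ have the same Gram matrix. So there is a unitary matrix $U_j$ such that the ideal $I_j=(h_j,F_j-U_jG_j)$ vanishes along $\gamma_j$ to order greater than $N$. Since $\gamma_j$ is regular, $\dim\mathcal O/(I_j+\mathfrak m^{N+1})\geq N+1$.

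We may assume $U_j\to U$. The inequality then persists for $I=(h,F-UG)$. By \eqref{e;DA}, $I$ vanishes along some $\gamma$ to order greater than $\Delta\cdot\ord\,\gamma$. Since $2N+1>\Delta$, so does $r$. This is a contradiction.
\end{proof}

\begin{lem}\label{l;disc}
There is $\kappa>0$ with the following property. Let $g_j$ be holomorphic maps of the unit disc which converge uniformly to $q$. If $\sup|r_j\circ g_j|=O(s_j)$, where $0<s_j\to0$, then $|g_j'(0)|\leq s_j^\kappa$ for large $j$.
\end{lem}

\begin{proof}
Each derivative of $r_j\circ g_j$ is uniformly bounded on the disc of radius $1/2$. By interpolation, the Taylor coefficients of $r_j\circ g_j$ at $0$ of order at most $2N$ are $O(s_j^{1/2})$.

Suppose $a_j=|g_j'(0)|>s_j^\kappa$ along a subsequence. Using the Hermitian product, put
$$\ell_j(y)=a_j^{-2}\langle y-g_j(0),g_j'(0)\rangle.$$
Then $\xi=\ell_j(g_j(\zeta))=\zeta+\cdots$ is a local coordinate whose Taylor coefficients are $O(a_j^{-1})$. Let $R_j$ be the Taylor polynomial of order $2N$ of $r_j\circ g_j$ in the coordinate $\xi$. The real polynomial $R_j\circ\ell_j$ on $\CC^n$ has coefficients $O(s_j^{1/2}a_j^{-C})$, where $C$ depends only on $N$. If $\kappa<1/(2C)$, then $r_j-R_j\circ\ell_j\to r$ in $C^\infty$-sense. But $(r_j-R_j\circ\ell_j)\circ g_j=O(|\zeta|^{2N+1})$, which contradicts Lemma \ref{l;DA}.
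\end{proof}

\subsection{Fixed points of torus actions}
The following fact is classical. The proof given here is the standard localization argument of equivariant cohomology \cite{AB}.

\begin{lem}\label{l;fix}
A smooth action of a compact torus on a contractible manifold has a fixed point.
\end{lem}

\begin{proof}
Let $Z$ generate a dense one-parameter subgroup, and suppose $Z$ has no zeros. Choose an invariant $1$-form $\alpha$ with $\alpha(Z)=1$. On invariant forms, $D=d-\iota_Z$ satisfies $D^2=0$. The form $D\alpha=d\alpha-1$ is invertible, and the odd form $\beta=\alpha\wedge(d\alpha-1)^{-1}$ satisfies $D\beta=1$.

The component of $\beta$ of highest degree is closed, so it equals $d\eta$ for an invariant form $\eta$. Replacing $\beta$ by $\beta-D\eta$ lowers the degree and preserves $D\beta=1$. After finitely many steps $\beta=0$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{t;main}}

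As in \cite{Jo} and \cite{GKi}, we reduce the theorem to a compactness statement by means of Ebin's theorem on compact group actions.

\begin{thm}[\cite{Eb}; see \cite{GrKa} and {\cite[Theorem 3.1]{Jo}}]\label{t;gp}
Let $G_j$ and $G$ be compact groups of diffeomorphisms of a compact manifold. Suppose that, for every neighborhood of $G$ in the $C^\infty$-topology, $G_j$ lies in that neighborhood for large $j$. Then $G_j$ is conjugate to a subgroup of $G$ for large $j$.
\end{thm}

\begin{prop}\label{p;compact}
Let $\Om_j\to\Om$ and $\Om_j'\to\Om'$ in $C^1$-sense, and let $f_j:\Om_j\to\Om_j'$ be biholomorphisms. Assume one of the following.
\begin{itemize}
\item[(a)] $\Aut(\Om)$ is compact, $\partial\Om'$ is smooth and of finite type, and $\Om_j'\to\Om'$ in $C^\infty$-sense.
\item[(b)] $\Aut(\Om)$ is finite and $\partial\Om'$ contains no nonconstant holomorphic disc.
\end{itemize}
Then a subsequence of $\{f_j\}$ converges to a biholomorphism of $\Om$ onto $\Om'$.
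\end{prop}

We first deduce Theorem \ref{t;main}, following \cite{GKi}. Put $G_j=\Aut(\Om_j)$ and $G=\Aut(\Om_0)$. By the proposition, every sequence $g_j\in G_j$, taken along any subsequence of indices, subconverges to an element of $G$. Hence for each compact $K\subset\Om_0$, the sets $G_jK$ with $j$ large lie in one compact subset of $\Om_0$. Since $G_j$ acts properly on $\Om_j$, it is compact for large $j$.

Let $\varphi$ be a smooth $G$-invariant exhaustion function of $\Om_0$. Its averages $\varphi_j$ over $G_j$ converge to $\varphi$ in $C^\infty$-sense on compact sets. Take a regular value $a$ so large that some $G$-orbit lies in one component of $\{\varphi<a\}$. Let $\Sigma$ be the component of
$$\{(z,\sigma)\in\Om_0\times\RR:\varphi(z)+\sigma^2=a\}$$
lying over it. This is a compact $G$-invariant manifold. The equation $\varphi_j(z)+\sigma^2=a$ defines, near $\Sigma$, a $G_j$-invariant manifold $\Sigma_j$, and $\Sigma_j\to\Sigma$ smoothly. The actions are faithful by the identity theorem. Identifying $\Sigma_j$ with $\Sigma$ by normal projection and applying Theorem \ref{t;gp}, we obtain Theorem \ref{t;main}.

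\medskip

We turn to the proposition, and suppose that its conclusion fails. In both cases $\partial\Om'$ contains no nonconstant disc. By Montel's theorem and Lemma \ref{l;cartan}, we may therefore assume that
\begin{equation}\label{e;deg}
f_j\to q,\qquad\text{a constant map with } q\in\partial\Om'.
\end{equation}
We pass to further subsequences without changing the notation.

\subsection{The normal vector field}
Let $r_j\to r$ be defining functions of $\Om_j'$ and $\Om'$. Fix a closed ball $B\subset\Om$ with center $p$. Regarding gradients as vectors in $\CC^n$, put
$$v_j=\frac{\nabla r_j(f_j(p))}{|\nabla r_j(f_j(p))|^2},\qquad \frac1{s_j}=\max_B|(df_j)^{-1}v_j|,\qquad Y_j=s_j(df_j)^{-1}v_j.$$
The vectors $v_j$ have a nonzero limit, and $s_j\to0$ because $df_j\to0$. Each $Y_j$ is a holomorphic vector field on $\Om_j$, and $\max_B|Y_j|=1$. For $\zeta\in\CC$ let
$$H_j(\zeta,z)=f_j^{-1}\big(f_j(z)+\zeta s_jv_j\big)$$
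whenever $f_j(z)+\zeta s_jv_j\in\Om_j'$. These maps are holomorphic and uniformly bounded, and $\partial_\zeta H_j=Y_j\circ H_j$. Wherever the complex flow of $Y_j$ exists, it equals $H_j$.

For a compact set $K\subset\Om$ and $T>0$, put
$$\epsilon_j(K,T)=|v_j|\sup_{z\in K,\,|\zeta|\leq T}\big|\nabla r_j(f_j(z)+\zeta s_jv_j)-\nabla r_j(f_j(p))\big|.$$
For fixed $K$ and $T$ this tends to $0$, by \eqref{e;deg}. For $z\in K$ and $|\zeta|\leq T$, the mean value theorem gives
\begin{equation}\label{e;mv}
\big|r_j(f_j(z)+\zeta s_jv_j)-r_j(f_j(z))-s_j\RE\zeta\big|\leq s_j|\zeta|\,\epsilon_j(K,T).
\end{equation}
So $H_j$ is defined on any given compact subset of $\{\RE\zeta<0\}\times\Om$ for large $j$. We may assume that $H_j$ converges there to a bounded holomorphic map $H$.

\begin{lem}\label{l;Y}
After passing to a subsequence, the following hold.
\begin{itemize}
\item[(i)] $Y_j$ converges to a holomorphic vector field $Y\not\equiv0$ on $\Om$.
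\item[(ii)] For each compact $K\subset\Om$ there is $c_K>0$ such that $r_j\circ f_j\leq-c_Ks_j$ on $K$ for large $j$.
\item[(iii)] $iY$ generates a one-parameter subgroup $\{e^{itY}\}$ of $\Aut(\Om)$, and $H_j(it,\cdot)\to e^{itY}$ for small real $t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $|Y_j|\leq1$ on $B$, we have $|H_j(\zeta,z)-z|\leq|\zeta|$ for $z$ near $p$ and $\zeta$ near $0$, uniformly in $j$. Thus $H(-x,\cdot)\to Id$ near $p$ as $x\downarrow0$. By Vitali's theorem this convergence holds on all compact subsets of $\Om$.

Let $K\subset\Om$ be compact and let $K'\subset\Om$ be a compact neighborhood of $K$. Fix $x>0$ so small that, for large $j$, the map $H_j(-x,\cdot)$ is close enough to the identity on $K'$ for its image to contain $K$. Cauchy's estimate in $\zeta$ bounds $Y_j\circ H_j=\partial_\zeta H_j$ on $\{-x\}\times K'$. Hence $Y_j$ is uniformly bounded on $K$. Any limit $Y$ has $\max_B|Y|=1$.

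(ii) By (i), there is $c>0$ such that the flow of $Y_j$ from any $z\in K$ exists up to time $c$, for large $j$. So $r_j(f_j(z)+cs_jv_j)<0$, and \eqref{e;mv} gives the claim with $c_K=c/2$.

(iii) By (ii) and \eqref{e;mv}, for each real $t$ the maps $H_j(\pm it,\cdot)$ are eventually defined on every compact subset of $\Om$. They are inverse to each other. If $|t|$ is small, then $H_j(it,p)\in B$. By Lemma \ref{l;cartan}, every limit of $H_j(it,\cdot)$ is then an automorphism of $\Om$. Near $p$ this limit is the time $t$ flow of $iY$, so it is unique. By the identity theorem and Vitali's theorem, these automorphisms form a continuous local one-parameter group. It extends to a one-parameter subgroup, whose generator equals $iY$ near $p$ and hence everywhere.
\end{proof}

In case (b), Lemma \ref{l;Y} contradicts the finiteness of $\Aut(\Om)$. This proves the proposition in that case.

\subsection{The case of finite type}
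Assume now (a), and put
$$T_j=(\log s_j)^2.$$
We first show that the translations can be followed up to time $T_j$.

\begin{lem}\label{l;long}
For each compact $K\subset\Om$ and all large $j$, the map $H_j(it,\cdot)$ is defined on $K$ for every $t\in[-T_j,T_j]$.
\end{lem}

\begin{proof}
Choose a closed ball $B'\subset\Om$ on which $Y$ has no zeros. For $z\in B'$, let $\delta$ be the distance from $f_j(z)$ to $\partial\Om_j'$. The map $H_j(\cdot,z)$ is defined and bounded on the disc $|\zeta|<\delta/(s_j|v_j|)$, so $|Y_j(z)|\leq Cs_j/\delta$. Therefore $\delta\leq Cs_j$, and $|r_j\circ f_j|\leq Cs_j$ on $B'$.

Apply Lemma \ref{l;disc} to the restrictions of $f_j$ to affine discs of a fixed radius in $B'$. It gives $\|df_j\|\leq Cs_j^\kappa$ on a smaller ball. The derivatives $df_j$ are locally uniformly bounded on $\Om$. So the two-constants theorem gives an estimate of the same form on each compact subset of $\Om$, with a positive exponent depending on that subset. It follows that $|f_j-f_j(p)|\leq Cs_j^{\kappa'}$ on $K$ for some $\kappa'>0$.

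The second derivatives of $r_j$ are uniformly bounded, so
$$T_j\,\epsilon_j(K,T_j)\leq CT_j\,(s_j^{\kappa'}+s_jT_j)\to0.$$
The claim follows from \eqref{e;mv} and Lemma \ref{l;Y}(ii).
\end{proof}

\begin{lem}\label{l;contr}
The domain $\Om$ is contractible.
\end{lem}

\begin{proof}
There is a cylindrical neighborhood $W$ of $q$ in which $\Om_j'$ is the region under a graph for all large $j$. Thus $\Om_j'\cap W$ is contractible. If $K\subset\Om$ is compact, then $f_j(K)\subset\Om_j'\cap W$ for large $j$. So the inclusion $K\to\Om_j$ is null-homotopic.

Compose with $\psi_j^{-1}:\Om_j\to\Om$, which is close to the identity on $K$. We see that the inclusion $K\to\Om$ is null-homotopic. Hence all homotopy groups of $\Om$ vanish.
\end{proof}

The compactness of $\Aut(\Om)$ enters through the next lemma.

\begin{lem}\label{l;o}
After passing to a subsequence, there is $o\in\Om$ such that $Y(o)=0$ and
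$$\sup_{|t|\leq T_j}|H_j(it,o)-o|\to0.$$
\end{lem}

\begin{proof}
Consider the holomorphic maps from the interior of $B$ into a fixed closed ball containing all $\Om_j$. They form a compact metrizable space. In this space the sets
$$\mathcal A_j=\{H_j(it,\cdot):|t|\leq T_j\}$$
are compact and connected, and they contain the identity. We may assume that they converge in the Hausdorff sense to a compact connected set $\mathcal A$.

Each $h\in\mathcal A$ is the limit of a sequence $H_j(it_j,\cdot)$ with $|t_j|\leq T_j$. By Lemma \ref{l;long} and Vitali's theorem, this sequence converges on all of $\Om$. By Lemma \ref{l;cartan}, $h$ is an automorphism if and only if $h(p)\in\Om$. So $\mathcal A\cap\Aut(\Om)$ is open in $\mathcal A$. It is also closed, because $\Aut(\Om)$ is compact. Hence $\mathcal A\subset\Aut(\Om)$.

The elements of $\mathcal A$ commute, because translations do. The closed subgroup they generate is compact, connected and abelian, so it is a torus. It contains $\{e^{itY}\}$ by Lemma \ref{l;Y}(iii). By Lemmas \ref{l;fix} and \ref{l;contr}, it has a fixed point $o$, and then $Y(o)=0$. Finally, every sequence $H_j(it_j,\cdot)$ with $|t_j|\leq T_j$ subconverges to an element of $\mathcal A$, which fixes $o$. This gives the uniform convergence.
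\end{proof}

\begin{lem}\label{l;trace}
The number $c=\mathrm{div}\,Y(o)$ is real and positive.
\end{lem}

\begin{proof}
Let $S$ be the linear part of $Y$ at $o$. The matrices $e^{itS}$, $t\in\RR$, are derivatives at $o$ of automorphisms of $\Om$. They are bounded by Cauchy's estimate, so $S$ is diagonalizable with real eigenvalues.

For $x>0$, the map $H(-x,\cdot)$ agrees near $o$ with the time $x$ flow of $-Y$. Its derivative $e^{-xS}$ is therefore bounded as $x\to\infty$, and the eigenvalues of $S$ are nonnegative. If they all vanished, Cartan's uniqueness theorem would give $e^{itY}=Id$, contrary to $Y\not\equiv0$.
\end{proof}

We now compare two estimates for the Jacobian $\mathcal J_j=\det df_j$. Take a ball $U$ centered at $o$ whose double is relatively compact in $\Om$. By \eqref{e;deg}, $0<|\mathcal J_j|<1$ on the double for large $j$.

By Lemma \ref{l;Y}(ii), the map $f_j^{-1}$ is holomorphic and bounded on a ball about $f_j(o)$ of radius at least $s_j/C$. Cauchy's estimate gives $|\mathcal J_j(o)|\geq s_j^n/C$. Apply the Borel--Carath\'eodory inequality to a branch of $\log\mathcal J_j$ on the complex lines through $o$. We obtain
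\begin{equation}\label{e;BC}
|\log\mathcal J_j-\log\mathcal J_j(o)|\leq C|\log s_j|\quad\text{on }U.
\end{equation}

On the other hand, $Y_j$ is the pull-back of a constant vector field. So it preserves the form $f_j^*(dz_1\wedge\cdots\wedge dz_n)$, which means that
$$Y_j(\log\mathcal J_j)=-\mathrm{div}\,Y_j.$$
By Lemma \ref{l;o}, the curve $H_j(it,o)$, $0\leq t\leq T_j$, stays in $U$ and tends uniformly to $o$. Therefore
$$\frac{d}{dt}\log\mathcal J_j(H_j(it,o))=-i\,\mathrm{div}\,Y_j(H_j(it,o))\longrightarrow-ic$$
uniformly for $0\leq t\leq T_j$. Integrating and using \eqref{e;BC}, we find
$$\frac c2\,(\log s_j)^2\leq C|\log s_j|$$
for large $j$. This is impossible, since $c>0$ and $s_j\to0$. Proposition \ref{p;compact} and Theorem \ref{t;main} are proved.

\section{Proof of Theorem \ref{t;ex}}

\subsection{The family}
Let $\Lambda=\ZZ+i\ZZ$ act on $\CC\times\mathbb P^1$ by
$$\la\cdot(z,u)=(z+\la,\,e^{\RE\la}u),\qquad z=x+iy.$$
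The quotient $X$ is a ruled surface over $\CC/\Lambda$, so it is projective. Let $E=\{u=0\}$, an elliptic curve in $X$. We say that a function has {\em weight} $k$ if the action of $\la$ multiplies it by $e^{k\RE\la}$.

Let $\chi_1$ and $\chi_2$ be real-analytic $\Lambda$-periodic functions which are close to $1$ in the $C^2$-norm. Put
$$P(z)=e^{-x}\chi_1(z),\qquad Q(z)=e^{x}\chi_2(-z),\qquad \rho_t=\RE u+P|u|^2+tQ.$$
Then $P$, $Q$, $P_{z\bar z}$ and $Q_{z\bar z}$ are positive. The function $\rho_t$ has weight $1$, so it defines a domain $D_t=\{\rho_t<0\}$ in $X$. For small $t\geq0$, the boundary $M_t=M_t(\chi_1,\chi_2)$ of this domain is parametrized by
$$u=\frac{-1+\sqrt{1-4tPQ}\;e^{i\theta}}{2P},\qquad (z,e^{i\theta})\in\CC/\Lambda\times S^1.$$
This gives a real-analytic family of CR structures on the $3$-torus. The limit $M_0=M_0(\chi_1)$ contains $E$ and does not depend on $\chi_2$.

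For $t>0$, the map $\iota_t(z,u)=(-z,t/u)$ is a holomorphic involution of $X$, and
$$\rho_t(-z,t/u)=\frac t{|u|^2}\big(\RE u+e^{-x}\chi_2(z)|u|^2+te^x\chi_1(-z)\big).$$
Hence
\begin{equation}\label{e;swap}
\iota_t\big(M_t(\chi_1,\chi_2)\big)=M_t(\chi_2,\chi_1).
\end{equation}

We next compute the Levi form. On $M_t$ we have $\partial_u\rho_t=\frac12+P\bar u$ and $|2\partial_u\rho_t|^2=1-4tPQ\leq1$. The complex tangent line is spanned by $(1,\eta)$, where $\eta=-\partial_z\rho_t/\partial_u\rho_t$, and
$$\eta+\frac{P_z}{P}u=\frac{P_zu-2tPQ_z}{2P\,\partial_u\rho_t}.$$
So the Levi form on $(1,\eta)$ is
\begin{align*}
&P\Big|\eta+\frac{P_z}{P}u\Big|^2+\Big(P_{z\bar z}-\frac{|P_z|^2}{P}\Big)|u|^2+tQ_{z\bar z}\\
&\qquad\geq P_{z\bar z}|u|^2-4t|P_zQ_z||u|+tQ_{z\bar z}.
\end{align*}
For $t=0$ this is positive outside $E$, and the Levi form vanishes on $E$. For small $t>0$ it is positive everywhere, since $4t|P_zQ_z|^2<P_{z\bar z}Q_{z\bar z}$ and both sides are periodic. This proves assertion (i) of the theorem.

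On $D_t$ write $-u=e^\tau$ with $|\IM\tau|<\pi/2$, and put
$$\zeta_1=e^{2\pi i\tau},\qquad\zeta_2=e^{2\pi(\tau-z)}.$$
Coordinates of this kind were used by Ohsawa \cite{Oh} and Barrett \cite{Ba} for domains with Levi-flat boundary. The pair $(\zeta_1,\zeta_2)$ identifies the quotient of the $(z,\tau)$-space by $\Lambda$ with $(\CC^*)^2$. In terms of
$$a=\IM\tau=-\frac{\log|\zeta_1|}{2\pi},\qquad b=\RE\tau-x=\frac{\log|\zeta_2|}{2\pi},$$
it maps $D_t$ biholomorphically onto the bounded domain
\begin{equation}\label{e;Rein}
\big\{\,|a|<\pi/2,\ \ \chi_1(z)e^b+t\chi_2(-z)e^{-b}<\cos a\,\big\}\subset(\CC^*)^2.
\end{equation}
The boundary of this domain in $(\CC^*)^2$ corresponds to $M_t\setminus E$, so it is strongly pseudoconvex. Hence $D_t$ is Stein.

\subsection{CR automorphisms of the limit}
Let $\wt M=\{\rho_0=0\}\subset\CC^2$ be the covering of $M_0$ with group $\Lambda$. Let $\wt E\subset\wt M$ be the line $\{u=0\}$, and let $C_z$ be the circle of $\wt M$ over $z$. Note that $C_z$ passes through $u=0$. We use two elementary observations.

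First, an entire function $m(z)$ of integer weight $k\neq0$ vanishes. Indeed, $m(z)e^{-kz}$ is bounded, hence constant, and $e^{ki}\neq1$.

Second, $u=i\,\IM u+O(|\IM u|^2)$ on $\wt M$ near $\wt E$. So if a smooth CR function vanishes on $\wt E$, its quotient by $u$ is again a smooth CR function.

\begin{lem}\label{l;CR}
\begin{itemize}
\item[(i)] Let $\omega$ be a smooth $1$-form on $M_0$ which is locally the differential of a CR function. Then $\int_{C_z}\omega=0$, and a primitive of $\omega$ on $C_z$ extends holomorphically to the disc bounded by $C_z$.
\item[(ii)] Every smooth CR function on $M_0$ is constant.
\end{itemize}
\end{lem}

\begin{proof}
(i) The form $\omega$ is a combination of $dz$ and $du$, so $u^k\omega\wedge dz$ is closed on $\wt M$. By the theorems of Stokes and Morera, $m_k(z)=\int_{C_z}u^k\omega$ is entire. It has weight $k$, so $m_k=0$ for $k\geq1$.

Write $\omega=\phi\,du$ on $C_z$. Then all moments of $u\phi$ vanish. So $u\phi$ extends holomorphically to the disc, smoothly up to the boundary. The extension vanishes at the boundary point $u=0$, so $\phi$ extends in the same way. This proves (i).

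(ii) Let $f$ be a smooth CR function. It is constant on $E$, and we may assume that it vanishes there. Then $f/u$ is a smooth CR function of weight $-1$, so it also vanishes on $\wt E$. Inductively, $f/u^k$ is smooth for every $k$.

By (i), $f$ extends holomorphically to each disc. The extension is given by a Cauchy integral over $C_z$, which is holomorphic in $z$ by the same use of Morera's theorem. Thus $f$ extends holomorphically to $D_0$. On each closed disc the extension is smooth and flat at $u=0$. The maximum principle for $f/u^k$ then gives
$$|f|\leq C_k\,(|u|e^{-x})^k=C_k|\zeta_2|^{k/2\pi}\quad\text{on }D_0.$$
By \eqref{e;Rein}, $D_0$ contains all points with $|\zeta_1|$ near $1$ and $\zeta_2\neq0$ small. Since $k$ is arbitrary, $f\equiv0$.
\end{proof}

\begin{prop}\label{p;rigid}
Every CR diffeomorphism $g:M_0(\chi)\to M_0(\chi')$ has the form $(z,u)\mapsto(z+\beta,Au)$, where $\beta\in\CC$ and $A>0$ are constants satisfying
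$$Ae^{-\RE\beta}\chi'(z+\beta)=\chi(z).$$
\end{prop}

\begin{proof}
The map $g$ preserves the degeneracy locus $E$ of the Levi form. It acts on $E$ by $z\mapsto\alpha z+\beta$, where $\alpha\Lambda=\Lambda$. Lemma \ref{l;CR}(i), applied to $g^*dz$, shows that $g$ preserves the subgroup of the fundamental group generated by the circle fibre. So $g$ lifts to a map $\tilde g=(F,U)$ between the coverings, and
$$\tilde g(\la\cdot m)=(\alpha\la)\cdot\tilde g(m).$$

Since $U$ vanishes on $\wt E$, we have $U=Au$ for a smooth CR function $A$. It has no zeros on $\wt E$, because $g$ is a diffeomorphism. In the equation
\begin{equation}\label{e;image}
\RE U+e^{-\RE F}\chi'(F)|U|^2=0,
\end{equation}
the terms of first order in $\IM u$ show that $A$ is real on $\wt E$. It is holomorphic there, so it is constant on $\wt E$. The transformation rule for $\tilde g$ now gives $\RE(\alpha\la)=\RE\la$ for all $\la\in\Lambda$, so $\alpha=1$.

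Thus $F-z$ and $A$ descend to CR functions on $M_0(\chi)$. They are constant by Lemma \ref{l;CR}(ii). Substituting in \eqref{e;image} gives the stated relation, and in particular $A>0$.
\end{proof}

Now take, with $\varepsilon>0$ small,
$$\chi_1=\chi_2=1+\varepsilon(\cos2\pi x+\cos2\pi y).$$
For an automorphism of $M_0$, averaging the relation in Proposition \ref{p;rigid} gives $A=e^{\RE\beta}$. Then $\beta$ is a period of $\chi_1$, so $\beta\in\Lambda$. Hence $\Aut_{CR}(M_0)$ is trivial. By \eqref{e;swap}, $\iota_t$ is a nontrivial involution of $M_t$ for each $t>0$. This proves assertion (ii).

We note another consequence. If $\chi_2$ is not a constant multiple of a translate of $\chi_1$, then $M_t(\chi_1,\chi_2)$ and $M_t(\chi_2,\chi_1)$ are equivalent for $t>0$, but their limits are not. So CR equivalence does not pass to limits either.

\subsection{Automorphisms of the domains}
Finally take $\chi_1=\chi_2=1$. Then \eqref{e;Rein} is a bounded pseudoconvex Reinhardt domain in $(\CC^*)^2$. Every automorphism of such a domain is monomial \cite{Sh, Kru}. It therefore induces an affine symmetry of the logarithmic image, with linear part in $GL_2(\ZZ)$.

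For $t=0$ the logarithmic image is $\{|a|<\pi/2,\ b<\log\cos a\}$. An affine symmetry of the above kind preserves the downward direction and the strip $|a|<\pi/2$. So it has the form $(a,b)\mapsto(\pm a,\,b+ka+k')$, and invariance of the boundary forces $k=k'=0$. Thus $\Aut(D_0)$ is an extension of the rotation torus by $\ZZ_2$. It is compact, and its elementary abelian $2$-subgroups have order at most $8$.

For $t>0$, the group $\Aut(D_t)$ contains the four commuting involutions
$$\zeta_1\mapsto-\zeta_1,\qquad\zeta_1\mapsto1/\zeta_1,\qquad\zeta_2\mapsto-\zeta_2,\qquad\zeta_2\mapsto t^{2\pi}/\zeta_2.$$
They generate a group isomorphic to $\ZZ_2^4$. Hence there is no injective homomorphism from $\Aut(D_t)$ to $\Aut(D_0)$. This completes the proof of Theorem \ref{t;ex}.

\end{document}
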